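\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Single-shot Bell tests with an optimal error exponent and
Clifford measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

This paper examines how small the classical value of a two-player game
can be if players sharing $n$ EPR pairs win it with certainty. The value
cannot fall below $2^{-n}$, and a game is constructed for which it is at
most $2^{-n+6\sqrt{n}+21}$. The questions are two random graphs whose
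adjacency matrices differ by a matrix of low rank, and the winning
strategy uses $O(n^2)$ Clifford gates. On noisy pairs, the same
measurements reject all local models with an error exponent given by the
hashing bound. This exponent is optimal for dephasing noise.

\end{abstract}

\begin{IEEEkeywords}

Bell inequalities, pseudo-telepathy, minimax hypothesis testing, error
exponent, graph states, quadratic forms.

\end{IEEEkeywords}

\section{Introduction}
\label{sec:intr}

Bell experiments have served for several decades to discriminate between
quantum mechanics and local hidden variable models \cite{Bell,BCP}. Such
an experiment is a hypothesis test whose null hypothesis is composite, so
its false alarm probability must be evaluated for the least favorable
local model. From this viewpoint the standard experiments use entanglement
poorly. Van Dam, Gill and Gr\"unwald \cite{DGG} found that the CHSH
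experiment yields about $0.046$ bits of evidence per EPR pair, and
suggested that joint measurements on several pairs could do better.
Ara\'ujo, Hirsch and Quintino \cite{AHQ} then showed that one round of a
nonlocal game can reject all local models with both error probabilities
arbitrarily small, and asked what dimension this requires. The quantum
winning probability in local dimension $d$ is at most of order $d$ times
the classical one \cite{JPP}, so $n$ EPR pairs can give an error exponent
of at most one bit per pair. The constructions of \cite{AHQ} are far from
this limit, and it was left open there whether the limit can be approached.

The known games fall short in different ways. Games that quantum players
win with certainty are called pseudo-telepathy games \cite{BBT}. Their
parallel repetitions have exponentially small classical value \cite{Raz},
but the exponent is at most $0.085$ bits per pair for the magic square
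game, and at most $0.088$ for its recent improvement by Lau \cite{Lau}.
The hidden matching game of Buhrman, Regev, Scarpa and de Wolf \cite{BRS}
is won with certainty, but has classical value at least $1/2$. The closest
result to ours is the analysis in \cite{BRS} of the Khot-Vishnoi game
\cite{KV}. At noise level $\eta$, its classical value is at most
$d^{-\eta/(1-\eta)}$ and its quantum value is at least $(1-2\eta)^2$. The
ratio reaches order $d/\log^2 d$, but only when the quantum players are
guaranteed a success probability of order $1/\log^2 d$. If that guarantee
is pushed to one, the exponent tends to zero. Furthermore, for $n$ pairs
the questions have about $2^n$ bits. Random sampling shortens them
\cite{JOP}, but what it preserves is a ratio of biases.

We show here that the limit of one bit per pair is attained, by an
explicit game that the quantum players never lose. Each player receives a
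graph on $n$ vertices and measures in the corresponding graph state basis,
which takes $O(n^2)$ Clifford gates. The adjacency matrices of the two
graphs differ by a random matrix of rank $O(\sqrt{n})$. We prove that no
local strategy does appreciably better than answering at random, so the
classical value is $2^{-n+O(\sqrt{n})}$. Since Pauli errors merely permute
the outcomes of these measurements, the test extends to noisy pairs, where
it achieves the hashing rate of \cite{BDS} with no communication between
the players. This also gives a one-round, noise-tolerant certificate of
entanglement of the kind introduced by Arnon-Friedman and Yuen \cite{AY},
who certified a small constant amount per pair and asked for better
constants. The rate obtained here tends to one ebit per pair as the noise
vanishes.

Several ingredients come from earlier work. The questions are those of the
Khot-Vishnoi game with arbitrary Boolean functions replaced by quadratic
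ones, as in the degree two short code of Barak {\it et al.} \cite{BGH}.
The winning condition is a two-party form of the hidden linear function
problem of Bravyi, Gosset and K\"onig \cite{BGK}. As in \cite{KV,BRS}, the
classical value is bounded by Fourier analysis, but the hypercontractive
inequality used there fails for quadratic forms. The idea of treating
separately the functions that concentrate on a restriction, and proving
moment bounds for the others, is taken from Khot, Minzer and Safra
\cite{KMS} and Ellis, Kindler and Lifshitz \cite{EKL}, who considered
subspaces and linear maps. The link between moments of stabilizer states
and self-orthogonal codes is also known \cite{NRS,GNW}. Our main technical
step is to show that a suitable flatness condition, expressed through
stabilizer projectors, is preserved by tensor products. This gives all
the required moments at once.

Section \ref{sec:formu} states the minimax problem. The test and its
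performance are presented in Section \ref{sec:test}, and the Fourier
estimate on which they rest is proved in Section \ref{sec:weight}. Section
\ref{sec:example} treats noiseless, dephased and depolarized pairs, and
Section \ref{sec:conc} lists some remaining questions.

\section{Problem Formulation}
\label{sec:formu}

In a single-shot Bell test, a referee draws questions $(x,y)$ from a
distribution $\mu$ and sends them to two players who cannot communicate.
They return answers $a$ and $b$. All question and answer sets are finite.
Under hypothesis $H_0$ the players follow a local model, that is, a mixture
of deterministic strategies $a=a(x)$, $b=b(y)$ chosen independently of the
questions. Under $H_1$ they share a state $\rho$ and apply prescribed
measurements $\{A^x_a\}$ and $\{B^y_b\}$. The referee accepts, meaning that
$H_1$ is selected, with probability $\delta(x,y,a,b)$. A test consists of
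$\mu$, the measurements and the decision rule $\delta$. Its acceptance
operator is
\beq
T=\sum_{x,y,a,b}\mu(x,y)\,\delta(x,y,a,b)\,A^x_a\otimes B^y_b ,
\qquad 0\leq T\leq I . \label{2.1}
\eeq
The miss probability is $P_M=1-\tr (T\rho)$, and the worst-case false alarm
probability is
\beq
P_F=\max_{a(\cdot),\,b(\cdot)}\ \sum_{x,y}\mu(x,y)\,
\delta(x,y,a(x),b(y)) . \label{2.2}
\eeq
In the language of games, $P_F$ is the classical value. The quantity of
interest is
\beq
\beta(\rho,\alpha)=\inf\{P_F:\ P_M\leq\alpha\} , \label{2.3}
\eeq
where the infimum is over all tests. Logarithms are in base 2 throughout.

Measurements on a separable state $\sigma$ produce a local model, so every
test satisfies
\beq
\tr (T\sigma)\leq P_F . \label{2.4}
\eeq
If $\ket{\psi}=\sum_{i=1}^d\lambda_i\ket{ii}$ is a Schmidt decomposition,
the Cauchy-Schwarz inequality gives $\proj{\psi}\leq d\sum_i\lambda_i^2
\proj{ii}$. Hence each state $\rho$ of local dimension $d$ obeys
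$\rho\leq d\sigma$ for some separable $\sigma$, and we recover the known
converse
\beq
\beta(\rho,\alpha)\geq(1-\alpha)/d . \label{2.5}
\eeq

Let $\ket{\Phi}=2^{-n/2}\sum_{v\in\F^n}\ket{v}\ket{v}$ be the state of $n$
EPR pairs, for which $d=2^n$. Our goal is to match (\ref{2.5}) to first
order in the exponent for this state, in the most demanding case
$\alpha=0$. To describe noise we also use the Bell basis
\beq
\ket{\Phi_e}=(X^uZ^w\otimes I)\ket{\Phi} ,\qquad e=(u,w)\in\F^n\times\F^n ,
\label{2.6}
\eeq
where $X^u\ket{v}=\ket{v+u}$ and $Z^w\ket{v}=(-1)^{w^Tv}\ket{v}$.

\section{Test Specification}
\label{sec:test}

We identify a graph on $n$ vertices with its adjacency matrix $x$, a
symmetric matrix over $\F$ with zero diagonal. A graph $x$ and a vector
$a\in\F^n$ define the quadratic form
\beq
q_{x,a}(v)=\sum_{i<k}x_{ik}v_iv_k+a^Tv ,\qquad v\in\F^n . \label{3.1}
\eeq
These forms make up a vector space $\mathcal{Q}_n$ with coordinates
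$(x,a)$. The linear forms are those with $x=0$, and
\beq
q_{x,a}(u+v)=q_{x,a}(u)+q_{x,a}(v)+u^Txv . \label{3.2}
\eeq
For fixed $x$, the vectors
\beq
\ket{\psi_{x,a}}=2^{-n/2}\sum_v(-1)^{q_{x,a}(v)}\ket{v} ,\qquad a\in\F^n ,
\label{3.3}
\eeq
form an orthonormal basis, called the graph state basis of $x$. The test
depends on an integer $r\geq1$.
\vskip 2ex

\noindent
{\it Test:}

\begin{itemize}

\item[i)] The referee draws a graph $x$ and vectors $s_1,t_1,\ldots,s_r,t_r
\in\F^n$, independently and uniformly. The questions are $x$ and
\beq
y=x+\sum_{k=1}^r\big(s_kt_k^T+t_ks_k^T\big) . \label{3.4}
\eeq

\item[ii)] Under $H_1$, the players obtain $a$ and $b$ by measuring in the
graph state bases of $x$ and $y$.

\item[iii)] The referee accepts if and only if $q_{x,a}+q_{y,b}$ vanishes
on the kernel of the matrix $x+y$.

\end{itemize}
\vskip 2ex

\noindent
{\it Remarks:}

\begin{itemize}

\item[a)] To carry out ii), a player applies a controlled-$Z$ gate on each
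edge of the graph and a Hadamard gate on each qubit, and then measures in
the computational basis.

\item[b)] By (\ref{3.2}), the form $q_{x,a}+q_{y,b}=q_{x+y,a+b}$ is linear
on $\ker(x+y)$. So iii) can be checked on a basis of the kernel, in
$O(n^3)$ operations.

\item[c)] The use of qubits matters. For systems of odd dimension,
stabilizer states and measurements have nonnegative Wigner functions
\cite{Gro}, and therefore admit a local model.

\end{itemize}
\vskip 2ex

Our main result describes the two error probabilities of this test.
\vskip 2ex

\begin{theo}
Let $\rho=\proj{\Phi}$ and $r\geq3\sqrt{n}+1$. Then test i)--iii) has
$P_M=0$, and
\beq
1-2^{2r-n}\ \leq\ \frac{P_F}{2^{2r-n}}\ \leq\ 1+2^{9+3\sqrt{n}-r} .
\label{3.5}
\eeq
In particular, the choice $r=\lceil3\sqrt{n}\,\rceil+9$ gives
\beq
2^{-n}\ \leq\ \beta(\rho,0)\ \leq\ P_F\ \leq\ \omega_n ,\qquad
\mbox{where }\ \omega_n=2^{-n+6\sqrt{n}+21} . \label{3.6}
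\eeq
\end{theo}
\vskip 2ex

The lower bound in (\ref{3.5}) is achieved by uniformly random answers.
Thus, when $r-3\sqrt{n}$ and $n-2r$ both tend to infinity, the model that
ignores the questions is least favorable up to a factor $1+o(1)$. Also, by
(\ref{2.5}) and (\ref{3.6}), the largest difference between quantum and
classical winning probabilities in local dimension $d$, which is the gap
studied in \cite{AHQ}, equals $1-d^{-1+o(1)}$.

The proof uses Fourier analysis on $\mathcal{Q}_n$. For a symmetric
$n\times n$ matrix $S$ over $\F$, put
\beq
\langle S,q_{x,a}\rangle=\sum_{i<k}S_{ik}x_{ik}+\sum_iS_{ii}a_i ,\qquad
\chi_S(q)=(-1)^{\langle S,q\rangle} . \label{3.7}
\eeq
The $\chi_S$ are the characters of $\mathcal{Q}_n$. Direct expansion shows
that $\langle vv^T,q\rangle=q(v)$, and that $\langle S,q\rangle=s^TSt$ when
$q(v)=(s^Tv)(t^Tv)$. For a real function $F$ on $\mathcal{Q}_n$, let
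\beq
\hat F(S)=\E_q\big[F(q)\chi_S(q)\big] ,\qquad
W_j(F)=\sum_{\rk S=j}\hat F(S)^2 . \label{3.8}
\eeq
Here and below, expectations are over independent uniform variables. Call
$F$ a {\it response density} if $F\geq0$ and $\E_aF(q_{x,a})=1$ for every
graph $x$. The following estimate is proved in Section \ref{sec:weight}.
\vskip 2ex

\begin{theo}
Every response density $F$ on $\mathcal{Q}_n$ satisfies
$W_j(F)\leq2^{3j\sqrt{n}+8}$ for $1\leq j\leq n$.
\end{theo}
\vskip 2ex

{\it Proof of Theorem 1:} Let $q=q_{x,a}+q_{y,b}$. On the state
$\ket{\Phi}$, the outcome $(a,b)$ has amplitude
$2^{-3n/2}\sum_v(-1)^{q(v)}$. By (\ref{3.2}),
\[
\Big(\sum_v(-1)^{q(v)}\Big)^2=\sum_{u,v}(-1)^{q(u)+u^T(x+y)v}
=2^n\sum_{u\in\ker(x+y)}(-1)^{q(u)} .
\]
Since $q$ is linear on the kernel, the last sum is zero unless $q$ vanishes
there. Hence $P_M=0$.

Uniformly random answers are accepted with probability $2^{\rk(x+y)-n}$.
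The rank is $2r$ when the vectors $s_k,t_k$ are linearly independent, which
has probability at least $1-2^{2r-n}$. This gives the lower bound in
(\ref{3.5}).

Now fix a deterministic strategy $a(\cdot),b(\cdot)$, and define the
response densities
\[
F(q_{x,a})=2^n\,1\{a=a(x)\} ,\qquad G(q_{y,b})=2^n\,1\{b=b(y)\} .
\]
Let $K$ be the space of vectors orthogonal to all $s_k$ and $t_k$, so that
$K\subset\ker(x+y)$. The form $z(v)=\sum_k(s_k^Tv)(t_k^Tv)$ has graph $x+y$
and vanishes on $K$. If the referee accepts, then $q_{x,a(x)}+q_{y,b(y)}+z$
is a linear form vanishing on $K$, so its coefficient vector is in the span
of the $s_k$ and $t_k$. In other words $q_{y,b(y)}=q_{x,a(x)}+\zeta$, where
\[
\zeta(v)=\sum_{k=1}^r\big[(s_k^Tv)(t_k^Tv)+(\theta_ks_k+\theta_k't_k)^Tv
\big]
\]
for some $\theta,\theta'\in\F^r$. A union bound over the $2^{2r}$ choices
of $(\theta,\theta')$ bounds the acceptance probability by
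\beq
2^{2r-n}\,\E\big[F(q)G(q+\zeta)\big]
=2^{2r-n}\sum_S\hat F(S)\hat G(S)\,\E\chi_S(\zeta) , \label{3.9}
\eeq
where $q\in\mathcal{Q}_n$ and all $s_k,t_k,\theta_k,\theta_k'$ are now
independent and uniform. We have
\[
\E\chi_S(\zeta)=\Big(\E\,(-1)^{s_1^TSt_1+(\theta_1s_1+\theta_1't_1)^T\dg S}
\Big)^r .
\]
The average over $t_1$ is zero unless $Ss_1=\theta_1'\dg S$, an event of
probability at most $2^{-\rk S}$. So $|\E\chi_S(\zeta)|\leq2^{-r\rk S}$.
The term $S=0$ in the sum (\ref{3.9}) equals $1$. By the Cauchy-Schwarz
inequality and Theorem 2, the other terms contribute at most
\[
\sum_{j\geq1}2^{-rj}\sqrt{W_j(F)W_j(G)}\ \leq\
2^8\sum_{j\geq1}2^{-(r-3\sqrt{n})j}\ \leq\ 2^{9+3\sqrt{n}-r} .
\]
This proves (\ref{3.5}). For $r=\lceil3\sqrt{n}\,\rceil+9$ we get
$P_F\leq2^{2r+1-n}\leq\omega_n$, and (\ref{2.5}) completes (\ref{3.6}).
\hfill $\Box$
\vskip 2ex

\noindent
{\it Performance with noisy pairs:} Noise is handled by changing only the
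decision rule. From now on $r=\lceil3\sqrt{n}\,\rceil+9$.
\vskip 2ex

\begin{theo}
For every function $\phi:\F^n\times\F^n\rightarrow[0,1]$, there is a
decision rule for the questions i) and measurements ii) such that
\beq
T\geq\sum_e\phi(e)\proj{\Phi_e} ,\qquad
P_F\leq\omega_n\sum_e\phi(e) . \label{3.10}
\eeq
Consequently, if a two-qubit state $\rho$ has diagonal $\pi$ in the Bell
basis, then for $0<\alpha<1$
\beq
\liminf_{n\rightarrow\infty}\ -\frac{1}{n}\log\beta(\rho^{\otimes n},\alpha)
\ \geq\ 1-H(\pi) , \label{3.11}
\eeq
where $H$ is the Shannon entropy.
\end{theo}
\vskip 2ex

{\it Proof:} Suppose first that $\phi$ is the indicator of a set
$\mathcal{E}$. Let the referee accept $(x,y,a,b)$ whenever rule iii)
accepts $(x,y,a+xu+w,b)$ for some $(u,w)\in\mathcal{E}$. For fixed $(u,w)$,
the map $x\mapsto a(x)+xu+w$ is another deterministic strategy of the first
player. Theorem 1 and a union bound give $P_F\leq\omega_n|\mathcal{E}|$.

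By (\ref{3.2}), $Z^wX^u\ket{\psi_{x,a}}=\pm\ket{\psi_{x,a+xu+w}}$. So for
$e=(u,w)$, the outcome $(a,b)$ has the same probability on $\ket{\Phi_e}$
as $(a+xu+w,b)$ has on $\ket{\Phi}$. Hence $\langle\Phi_e|T|\Phi_e\rangle=1$
for $e\in\mathcal{E}$. As $0\leq T\leq I$, these orthonormal vectors are
fixed by $T$, and the first inequality of (\ref{3.10}) follows. For general
$\phi$, use the set $\mathcal{E}=\{e:\phi(e)>\xi\}$, where the referee draws
$\xi$ uniformly from $[0,1]$.

Finally, for any $\gamma>0$ there are typical sets $\mathcal{E}$ with
$|\mathcal{E}|\leq2^{n(H(\pi)+\gamma)}$ and $\pi^{\otimes n}(\mathcal{E})
\rightarrow1$ \cite{CT}. Inserting them in (\ref{3.10}) gives (\ref{3.11}).
\hfill $\Box$
\vskip 2ex

These tests also certify entanglement. Suppose that devices of any
dimension, holding a state $\rho'$ and making arbitrary measurements, are
accepted with probability $P_A$. Apply data processing to the referee's
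decision and use (\ref{2.4}). For every separable $\sigma$, the relative
entropy $D(\rho'\|\sigma)$ is then at least $P_A\log(1/P_F)-1$. The minimum
over $\sigma$ is the relative entropy of entanglement $E_R(\rho')$, which
is at most the entanglement of formation $E_F(\rho')$ \cite{VP}. For the
typical set tests, with $\gamma$ tending slowly to zero, we obtain
\beq
E_F(\rho')\ \geq\ E_R(\rho')\ \geq\ P_A\,\big(1-H(\pi)-o(1)\big)\,n-1 .
\label{3.12}
\eeq

\section{Fourier Weight Bound}
\label{sec:weight}

Theorem 2 does not follow from the properties $0\leq F\leq2^n$ and
$\E F=1$ alone. For example, if $F$ is $2^{n-1}$ times the indicator that
the first vertex is isolated, then $W_2(F)=2^{n-1}-1$. We must use the
normalization of $F$ at each $x$, which leads to a norm that averages over
graphs and maximizes over answers.

Fix $m\geq1$. In this section, a {\it space} is a finite-dimensional vector
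space $V$ over $\F$ with a nondegenerate symmetric bilinear form
$v\cdot v'$. Direct sums of spaces are orthogonal. A subspace $N$ is
{\it isotropic} if $N\subset N^\perp$. For $L,M\in V^m$, write
$L\cdot M=\sum_iL_i\cdot M_i$, and let $\Gr M=(M_i\cdot M_k)_{i,k}$ be the
Gram matrix. Functions $c:V^m\rightarrow\mathbb{R}$ carry the norm
$\|c\|^2=\sum_Mc(M)^2$. For $q_{x,a}\in\mathcal{Q}_m$ and $L\in V^m$, define
\beq
h_c(x,a,L)=\sum_{M\in V^m}c(M)\,(-1)^{\langle\Gr M,\,q_{x,a}\rangle
+L\cdot M} ,\qquad
\Lambda(c)=\E_{x,L}\max_a|h_c(x,a,L)| . \label{4.1}
\eeq
Then $\Lambda$ is a seminorm, which we shall bound by a multiple of $\|c\|$.

For $u=(U,U')\in V^{2m}$, consider the real Pauli operator
\[
(\mathsf{P}_uc)(M)=(-1)^{U'\cdot M}\,c(M+U) .
\]
If $N$ is isotropic, $u\mapsto\mathsf{P}_u$ is an orthogonal representation
of the additive group $N^{2m}$. As $\tau$ ranges over the characters of
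this group, the operators
\beq
\Pi_{N,\tau}=|N|^{-2m}\sum_{u\in N^{2m}}\tau(u)\,\mathsf{P}_u \label{4.2}
\eeq
are therefore mutually orthogonal projectors summing to the identity. If
$N'\subset N$, then $\Pi_{N',\tau'}$ is the sum of the $\Pi_{N,\tau}$ for
which $\tau$ extends $\tau'$. Projectors of two isotropic subspaces commute
when the subspaces are orthogonal. We use the same letter for a character
and its restrictions. A function $c$ is called {\it flat} if
\beq
\|\Pi_{N,\tau}\,c\|^2\leq|N|^{-m} \label{4.3}
\eeq
for every isotropic $N$, including $N=\{0\}$, and every $\tau$.
\vskip 2ex

\begin{lem}
If $c_1$ and $c_2$ are flat on $V_1^m$ and $V_2^m$, then $c_1\otimes c_2$ is
flat on $(V_1\oplus V_2)^m$.
\end{lem}
\vskip 2ex

{\it Proof:} Let $C\subset V_1\oplus V_2$ be isotropic and let $\tau$ be a
character of $C^{2m}$. Subscripts $1,2$ on a vector denote its components
in $V_1,V_2$. For $v,v'\in C$, isotropy gives $v_1\cdot v_1'=v_2\cdot v_2'$.
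This common value is a bilinear form on $C$. Let $R$ be its radical, and
let $D$ be a complement of $R$ in $C$. Denote by $R_i$ and $D_i$ the
projections of $R$ and $D$ to $V_i$. Then $R_i$ is isotropic and orthogonal
to $D_i$. Since the form is nondegenerate on $D$, the projection
$D\rightarrow D_i$ is bijective and $D_i$ is nondegenerate. Also
$\Pi_{C,\tau}=\Pi_{D,\tau}\Pi_{R,\tau}$.

We first show that for arbitrary functions $g_i$ on $V_i^m$,
\beq
\|\Pi_{D,\tau}(g_1\otimes g_2)\|^2\leq|D|^{-m}\|g_1\|^2\|g_2\|^2 .
\label{4.4}
\eeq
Because $V_i=D_i\oplus D_i^\perp$, the operators $\mathsf{P}_u$ with
$u\in D_i^{2m}$ act only on the tensor factor of functions on $D_i^m$. On
that factor they are orthogonal for the trace inner product, with squared
norm $|D|^m$. Let $\varrho_i$ be the partial trace of $g_ig_i^T$ onto this
factor. Bessel's inequality gives
\[
\sum_{u\in D_i^{2m}}(g_i^T\mathsf{P}_ug_i)^2\leq|D|^m\tr(\varrho_i^2)
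\leq|D|^m\|g_i\|^4 .
\]
The left side of (\ref{4.4}) equals
\[
|D|^{-2m}\sum_{u\in D^{2m}}\tau(u)\,(g_1^T\mathsf{P}_{u_1}g_1)\,
(g_2^T\mathsf{P}_{u_2}g_2) ,
\]
so (\ref{4.4}) follows from the Cauchy-Schwarz inequality.

Next, $R$ lies in the isotropic subspace $R_1\oplus R_2$. Hence
$\Pi_{R,\tau}$ is the sum of $\Pi_{R_1,\tau_1}\otimes\Pi_{R_2,\tau_2}$ over
the pairs satisfying
\beq
\tau_1(u_1)\,\tau_2(u_2)=\tau(u)\qquad\mbox{for all }u\in R^{2m} .
\label{4.5}
\eeq
These projectors are mutually orthogonal and commute with $\Pi_{D,\tau}$.
By (\ref{4.4}),
\beq
\|\Pi_{C,\tau}(c_1\otimes c_2)\|^2\leq|D|^{-m}\sum_{(\tau_1,\tau_2)}
\|\Pi_{R_1,\tau_1}c_1\|^2\,\|\Pi_{R_2,\tau_2}c_2\|^2 , \label{4.6}
\eeq
with the sum over the same pairs. Let $N=R\cap V_2$. This is the kernel of
the projection $R\rightarrow R_1$, so $|R|=|R_1||N|$. In (\ref{4.5}),
$\tau_2$ determines $\tau_1$, and $\tau_2$ must agree with $\tau$ on
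$N^{2m}$. Using the flatness of $c_1$ and then that of $c_2$, we bound
(\ref{4.6}) by
\[
|D|^{-m}|R_1|^{-m}\,\|\Pi_{N,\tau}c_2\|^2\leq\big(|D||R_1||N|\big)^{-m}
=|C|^{-m} ,
\]
as required. \hfill $\Box$
\vskip 2ex

\begin{lem}
If $\dim V=j$, $c$ is flat and $p\geq2$ is an even integer, then
\beq
\E_{x,a,L}\,h_c(x,a,L)^p\leq2^{5+p^2j^2/4} . \label{4.7}
\eeq
\end{lem}
\vskip 2ex

{\it Proof:} Let $V^{\oplus p}$ be the sum of $p$ copies of $V$. Its
dimension $J=pj$ is even. Regard a $p$-tuple of elements
$M^{(1)},\ldots,M^{(p)}$ of $V^m$ as one element $M\in(V^{\oplus p})^m$,
so that $\Gr M=\sum_k\Gr M^{(k)}$. Expanding $h_c^p$ and averaging leaves
the sum of $c^{\otimes p}(M)$ over those $M$ with $\Gr M=0$ and
$\sum_kM^{(k)}=0$. These conditions say that the span of $M_1,\ldots,M_m$
is isotropic, and lies in the subspace of vectors whose $p$ components sum
to zero. Both depend only on the span, so
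\beq
\E h_c^p\leq\sum_{C\ \mathrm{isotropic}}|\Delta(C)| ,\qquad
\Delta(C)=\sum_{M:\ \mathrm{span}(M_1,\ldots,M_m)=C}c^{\otimes p}(M) .
\label{4.8}
\eeq

For isotropic $C$, put $\Sigma(C)=\sum_{M\in C^m}c^{\otimes p}(M)$. The
indicator of $C^m$ has norm $|C|^{m/2}$ and is fixed by $\mathsf{P}_u$ for
all $u\in C^{2m}$, so it lies in the range of $\Pi_{C,1}$. By Lemma 1,
$c^{\otimes p}$ is flat. Therefore
\[
|\Sigma(C)|\leq|C|^{m/2}\,\|\Pi_{C,1}\,c^{\otimes p}\|\leq1 .
\]
We have $\Sigma(C)=\sum_{C'\subset C}\Delta(C')$. The M\"obius function of
the lattice of binary subspaces equals $(-1)^k2^{\binom{k}{2}}$ in
codimension $k$ \cite[Sec. 3.10]{Sta}. If $\dim C=\ell$, M\"obius inversion
and the $q$-binomial theorem give
\[
|\Delta(C)|\leq\sum_{k=0}^{\ell}\binom{\ell}{k}_{\!2}\,2^{\binom{k}{2}}
=\prod_{i=0}^{\ell-1}(1+2^i)\leq5\cdot2^{\binom{\ell}{2}} ,
\]
where $\binom{\ell}{k}_2$ counts the subspaces of codimension $k$, and we
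used $\prod_{i\geq0}(1+2^{-i})<5$.

In an ordered basis of an isotropic subspace, each vector is orthogonal to
the preceding ones. So there are at most $2^{J\ell-\binom{\ell}{2}}$ such
bases of length $\ell$. Each subspace of dimension $\ell$ has at least
$2^{\ell^2}/4$ ordered bases, since $\prod_{i\geq1}(1-2^{-i})>1/4$. Isotropy
forces $\ell\leq J/2$, and (\ref{4.8}) becomes
\[
\E h_c^p\leq20\sum_{\ell=0}^{J/2}2^{J\ell-\ell^2}
\leq20\cdot2^{J^2/4}\sum_{k\geq0}2^{-k^2}\leq32\cdot2^{J^2/4} ,
\]
which is (\ref{4.7}). \hfill $\Box$
\vskip 2ex

A function that is not flat has a large component in the range of some
projector (\ref{4.2}). The next lemma shows that such a component
contributes little to $\Lambda$.
\vskip 2ex

\begin{lem}
Let $f$ be in the range of $\Pi_{N,\tau}$. There are a space $V'$ with
$\dim V'\leq\dim V$ and a function $f'$ on $(V')^m$ such that
$\Lambda(f')=\Lambda(f)$ and $\|f'\|=|N|^{-m/2}\|f\|$.
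\end{lem}
\vskip 2ex

{\it Proof:} Let $V'$ be a complement of $N$ in $N^\perp$. The radical of
$N^\perp$ is $N$, so $V'$ is nondegenerate. Thus $V=V'\oplus V''$, where
$V''=(V')^\perp$ is nondegenerate and contains $N$.

The relations $\mathsf{P}_{(0,U)}f=\tau(0,U)f$ for $U\in N^m$ show that $f$
is supported on one coset of $(N^\perp)^m$. Choose a representative
$M^0\in(V'')^m$ of this coset, and let $f'(M')=f(M^0+M')$ for $M'\in(V')^m$.
Each point of the coset is uniquely $M=M^0+M'+U$ with $U\in N^m$, and there
$f(M)=\tau(U,0)f'(M')$. This gives $\|f\|^2=|N|^m\|f'\|^2$. Moreover,
\[
M_i\cdot M_k=M^0_i\cdot M^0_k+M'_i\cdot M'_k
+\big(M^0_i\cdot U_k+U_i\cdot M^0_k\big) .
\]
The term in parentheses vanishes for $i=k$, so its pairing with $q_{x,a}$
does not involve $a$. That pairing equals $(xM^0)\cdot U$, where
$(xM^0)_i=\sum_kx_{ik}M^0_k$. Splitting $L=L'+L''$ along $V'\oplus V''$, we
obtain
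\[
h_f(x,a,L)=\pm\,h_{f'}(x,a,L')\sum_{U\in N^m}\tau(U,0)\,
(-1)^{(L''+xM^0)\cdot U} .
\]
The last sum does not depend on $a$. Given $x$ and $L'$, the map
$U\mapsto L''\cdot U$ is a uniformly random linear functional on $N^m$. So
the sum equals $|N|^m$ with probability $|N|^{-m}$, and is zero otherwise.
Hence $\Lambda(f)=\Lambda(f')$. \hfill $\Box$
\vskip 2ex

\begin{lem}
Let $p\geq2$ be an even integer and $\kappa_0=2^{(m+5)/p+pj^2/4}$. If
$\dim V\leq j$, then every function $c$ on $V^m$ satisfies
$\Lambda(c)\leq4\kappa_0\|c\|$.
\end{lem}
\vskip 2ex

{\it Proof:} Let $\kappa$ be the smallest constant such that
$\Lambda(c)\leq\kappa\|c\|$ on all spaces of dimension at most $j$. It is
finite, as there are finitely many such spaces up to isometry. For flat
$c$, Jensen's inequality and Lemma 2 give
\[
\Lambda(c)\leq\Big(\E_{x,L}\sum_ah_c(x,a,L)^p\Big)^{1/p}\leq\kappa_0 .
\]
Now let $\|c\|=1$ and set $c_0=c$. If $c_i/2$ is not flat, choose $N_i$ and
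$\tau_i$ such that $f_i=\Pi_{N_i,\tau_i}c_i$ has
$\|f_i\|>2|N_i|^{-m/2}$, and put $c_{i+1}=c_i-f_i$. Then
$\|c_{i+1}\|^2=\|c_i\|^2-\|f_i\|^2$. Each step lowers the squared norm by
at least $4|V|^{-m}$, so the process stops. It leaves a decomposition
$c=c_*+\sum_if_i$ in which $c_*/2$ is flat and $\sum_i\|f_i\|^2\leq1$. By
Lemma 3,
\[
\Lambda(f_i)\leq\kappa\,|N_i|^{-m/2}\|f_i\|\leq\frac{\kappa}{2}\,\|f_i\|^2 .
\]
Thus $\Lambda(c)\leq2\kappa_0+\kappa/2$. Taking the supremum over $V$ and
$c$ gives $\kappa\leq2\kappa_0+\kappa/2$, that is, $\kappa\leq4\kappa_0$.
\hfill $\Box$
\vskip 2ex

{\it Proof of Theorem 2:} Since $0\leq F\leq2^n$ and $\E F=1$, Parseval's
identity gives $W_j(F)\leq2^n$. This suffices when $j\geq\sqrt{n}/3$. Assume
therefore that $1\leq j<\sqrt{n}/3$, and let $m=n-j$.

We begin with a change of coordinates. For an invertible matrix $A$, the
map $q\mapsto q\circ A$ is an automorphism of $\mathcal{Q}_n$ preserving the
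linear forms, so $F_A(q)=F(q\circ A)$ is again a response density. The
identity $\langle ASA^T,q\rangle=\langle S,q\circ A\rangle$ holds for
$S=vv^T$, and these matrices span all symmetric matrices. It follows that
$\hat F_A(ASA^T)=\hat F(S)$.

A symmetric matrix of rank $j$ factors as $S=YS_0Y^T$, with $S_0$
invertible and $Y$ an $n\times j$ matrix of rank $j$. The leading
$j\times j$ block of $ASA^T$ is invertible when the first $j$ rows of $AY$
are independent. For uniform $A$, the matrix $AY$ is uniform among those of
rank $j$, and this event has probability at least
$\prod_{i\geq1}(1-2^{-i})>1/4$. There are at most $2^{j^2}$ possible leading
blocks. After replacing $F$ by a suitable $F_A$, we can thus find an
invertible symmetric $j\times j$ matrix $\Gamma$ such that
\beq
W_j(F)\leq2^{j^2+2}\sum_{S\in\mathcal{S}}\hat F(S)^2 , \label{4.9}
\eeq
where $\mathcal{S}$ is the set of symmetric matrices of rank $j$ with
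leading block $\Gamma$.

Let $V=\F^j$, with form $v\cdot v'=v^T\Gamma v'$ and standard basis
$e_1,\ldots,e_j$. A matrix in $\mathcal{S}$ is determined by its arbitrary
upper right block, because its Schur complement is zero. Hence
\[
M\mapsto S(M)=\Gr(e_1,\ldots,e_j,M_1,\ldots,M_m)
\]
is a bijection from $V^m$ to $\mathcal{S}$. Put $c(M)=\hat F(S(M))$. Given
$q_{x,a}\in\mathcal{Q}_n$, let $x'$ and $a'$ be the restrictions of $x$ and
$a$ to the last $m$ vertices, and let $L_i=\sum_{k\leq j}x_{k,j+i}\,e_k$.
From (\ref{3.7}),
\[
\chi_{S(M)}(q_{x,a})=\pm(-1)^{\langle\Gr M,\,q_{x',a'}\rangle+L\cdot M} ,
\]
with a sign that does not depend on $M$. The pair $(x',L)$ is a function of
$x$, and is uniform when $x$ is. Since $F$ is a response density,
\[
\|c\|^2=\E_{x,a}\Big[F(q_{x,a})\sum_Mc(M)\chi_{S(M)}(q_{x,a})\Big]
\leq\E_x\max_{a'}|h_c(x',a',L)|=\Lambda(c) .
\]
Lemma 4 now gives $\|c\|\leq4\kappa_0$. As $m\leq n-1$, inequality
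(\ref{4.9}) yields
\[
\log W_j(F)\leq j^2+6+\frac{2(n+4)}{p}+\frac{pj^2}{2}
\]
for every even $p\geq2$. Choose $p$ with $2\sqrt{n}/j\leq p<2\sqrt{n}/j+2$.
Then $p>6$, and the right side is at most $2j\sqrt{n}+2j^2+8$. This is at
most $3j\sqrt{n}+8$, because $j<\sqrt{n}/3$. \hfill $\Box$

\section{Examples}
\label{sec:example}

\noindent
{\it Example 1:} Take $n=100$ noiseless pairs and $r=39$. Each question has
$4950$ bits, the quantum players always win, and (\ref{3.5}) gives
$P_F\leq2^{-21}<5\times10^{-7}$. The same entanglement supports $50$ copies
of the game of \cite{Lau}, which uses two pairs and has classical value
$31/35$. Classical players win all these copies with probability at least
$(31/35)^{50}>2\times10^{-3}$. For $n=10^4$, our test has
$P_F\leq2^{-9381}$, whereas the repeated game has $P_F\geq2^{-876}$.
\vskip 2ex

\noindent
{\it Example 2:} Let $\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt{2}$, and
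suppose each pair undergoes a phase flip with probability $\epsilon$, so that
\[
\rho=(1-\epsilon)\proj{\Phi^+}+\epsilon\proj{\Phi^-} .
\]
We compare the Bell test with the classical problem of testing whether $n$
independent bits are fair, under $H_0$, or Bernoulli$(\epsilon)$, under
$H_1$. Let $\beta^{\mathrm{cl}}_n(\alpha)$ be the Neyman-Pearson false alarm
probability of that problem when the miss probability is at most $\alpha$.
Then, for all $n$ and $\alpha$,
\beq
\beta^{\mathrm{cl}}_n(\alpha)\ \leq\ \beta(\rho^{\otimes n},\alpha)\ \leq\
2^{6\sqrt{n}+21}\,\beta^{\mathrm{cl}}_n(\alpha) . \label{5.1}
\eeq
For the upper bound, apply Theorem 3 with $w\mapsto\phi(0,w)$ equal to the
Neyman-Pearson rule, and $\phi(u,w)=0$ for $u\neq0$. For the lower bound,
note that any Bell test defines a classical rule
$w\mapsto\langle\Phi_{(0,w)}|T|\Phi_{(0,w)}\rangle$ with the same miss
probability. The false alarm probability of this rule is
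$\tr(T\sigma^{\otimes n})$, where
\[
\sigma=\tfrac12\big(\proj{\Phi^+}+\proj{\Phi^-}\big)
=\tfrac12\big(\proj{00}+\proj{11}\big) .
\]
Since $\sigma$ is separable, (\ref{2.4}) bounds it by $P_F$.

Thus the single local model generated by $\sigma^{\otimes n}$ is least
favorable up to a subexponential factor, and the two problems have the same
tradeoff between miss and false alarm exponents. For fixed $0<\alpha<1$,
Stein's lemma \cite{CT} shows that the optimal exponent is exactly
$1-H(\epsilon,1-\epsilon)$, which is $0.71$ bits per pair at
$\epsilon=0.05$. This exponent equals $D(\rho\|\sigma)$, so the rate in
(\ref{3.12}) is the largest that can be certified for
$E_R(\rho^{\otimes n})$.
\vskip 2ex

\noindent
{\it Example 3:} Let $\rho$ be any two-qubit state whose largest Bell basis
weight $\pi_{\max}$ exceeds $1/2$. Theorem 3, with $\phi$ the indicator of
one point, gives a test that accepts $\rho^{\otimes n}$ with probability at
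least $\pi_{\max}^n$, while $P_F\leq\omega_n$. So $\rho^{\otimes n}$
violates a Bell inequality once
\[
n\log(2\pi_{\max})>6\sqrt{n}+21 .
\]
For instance, the depolarized pair $\rho=\frac12\proj{\Phi^+}+\frac18I$ has
a local model for projective measurements \cite{Wer}. Here
$\pi_{\max}=5/8$, and $484$ copies suffice, although the acceptance
probability guaranteed by this argument is far too small to observe. The
many-copy nonlocality of these states is known from \cite{Pal,CAB}, where
the Khot-Vishnoi game is used. What the present test adds is that
Clifford circuits of quadratic size are enough to produce it.

\section{Conclusion}
\label{sec:conc}

An explicit Bell test has been constructed that accepts $n$ EPR pairs with
certainty and accepts every local model with probability at most
$2^{-n+O(\sqrt{n})}$. No state of the same dimension and no choice of
measurements gives a larger exponent. The measurements are Clifford, and a
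change of decision rule gives the hashing exponent on noisy pairs, which is
optimal under dephasing.

We have not shown that the $\sqrt{n}$ term is necessary, and the same test
may remain sound for much smaller $r$. The questions are correlated, as
they are in the Khot-Vishnoi game, and our results do not determine the
best exponent for independent questions. Finally, the decision rule of
Theorem 3 searches over error patterns. It would be useful to reach the
hashing exponent with a rule that, like the noiseless one, runs in
polynomial time.

\end{document}
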